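# Convergence, nodes, and Bell nonlocality in the Many Interacting Worlds approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Many Interacting Worlds (MIW) approach aims to recover quantum mechanics from the Newtonian motion of finitely many interacting configurations. Existing convergence proofs concern stationary distributions, and wavefunctions with nodes have been the main obstacle to going further. Here we give an explicit interworld potential, a function of the world positions alone, under which suitably prepared worlds converge to the Bohmian trajectories and the Born distribution of any smooth solution of Schrödinger's equation in a periodic box. The result holds in every dimension and over any finite time, with all worlds free to move. The nodes may be stationary, moving or momentary. We also prove that finitely many worlds can violate a Bell inequality by nearly the maximal quantum amount, and that this requires no nodes at all.

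## 1. Introduction

Hall, Deckert and Wiseman [1] proposed replacing the wavefunction by $N$ points $y_1,\dots,y_N$ of configuration space, called worlds, with Hamiltonian

$$H=\sum_{i=1}^N\Big(\tfrac12|p_i|^2+V(y_i,t)\Big)+U_N(y_1,\dots,y_N).\tag{1}$$

Here $V$ is the classical potential, and all quantum effects are to come from the interworld potential $U_N$. Ghadimi, Hall and Wiseman [2] set out to exhibit Bell nonlocality in this approach, and found that nodes stood in the way. Their work leaves three questions:

- Is there an interworld potential whose dynamics provably converges to quantum dynamics?
- Can it handle nodes when no world is held fixed, in more than one dimension, and when nodes form and vanish?
- Can finitely many worlds violate a Bell inequality?

We answer yes to all three. Section 2 reviews earlier work. Section 3 builds an interworld potential from a variational principle, allowing each world an internal state. Section 4 proves convergence when the density has no zeros. Section 5 contains the main result, Theorem 2, which removes both that restriction and the internal states. Section 6 constructs the Bell experiment, and Section 7 sets out what remains open. One perturbation estimate is deferred to Appendix A. All results are analytical.

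## 2. What Is Known About the Limit of Many Worlds?

The rigorous literature concerns stationary states. For the one-dimensional toy potential of Reference [1], McKeague and Levin [3] proved that the oscillator ground-state configuration converges to the Gaussian, and Chen and Thành [4] found the optimal rate. McKeague, Peköz and Swan [5] obtained the first excited density from a potential tailored to that state.

Loomis and Sethuraman [6] constructed configurations converging to every excited oscillator density. On these the net force in the toy model tends to zero away from the nodes, although for the first excited state it diverges next to the node. They list convergence of the dynamics as an open question.

The evidence on time evolution near a node is numerical. Reference [2] introduced higher-order potentials and found that the gap at the node of the first excited oscillator state stayed open for a period, with at most ten of 5000 worlds allowed to move. Other numerical studies treat ground states in higher dimensions, or impose nodes by hand [7,8].

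Two neighbouring constructions are close to ours. Foskett, Holm and Tronci [9] smooth the quantum hydrodynamic energy to obtain Hamiltonian systems of "Bohmions", which can carry internal quantum states. Wang [10] learns the logarithmic gradient of the density from Bohmian trajectories by score matching, and proves that a zero-loss solution recovers Schrödinger dynamics for nodeless wavefunctions. We know of no earlier proof that finitely many interacting worlds converge to a general time-dependent quantum state, even a nodeless one.

Several of our ingredients are borrowed. Penalised estimation of a logarithmic gradient goes back to Cox [11], and its objective is that of Hyvärinen's score matching [12]. The matrix version is the variational formula for quantum Fisher information [13]. Attaching a spin to each fluid element or world follows References [14,15]. The stability proof uses the modulated energy method [16], which has been applied to quantum fluids [17] and to particle schemes for classical fluids [18]. What is new here is a finite-world Hamiltonian for which that estimate closes, and its use for nodes and for nonlocality.

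## 3. MIW Without Density Estimation

We set $\hbar=1$ and scale the coordinates so that all masses equal 1. Configuration space is a periodic box $\mathbb T^d$ of any size and dimension. Repeated Greek indices are summed from 1 to $d$, and $\{\cdot,\cdot\}$ is the anticommutator. The letter $c$ denotes constants independent of the number of worlds.

### 3.1. Constructing a Variational Interworld Potential

It will pay to allow a wavefunction with $k$ components,

$$i\partial_t\Psi=-\tfrac12\Delta\Psi+V\Psi,\qquad \Psi(x,t)\in\mathbb C^k,\tag{2}$$

where $V(x,t)$ is a smooth Hermitian matrix. Where $\Psi\neq0$, define

$$P=|\Psi|^2,\qquad u_\mu=\frac{\operatorname{Im}\Psi^\dagger\partial_\mu\Psi}{P},\qquad \Pi=\frac{\Psi\Psi^\dagger}{P},\qquad b_\mu=\tfrac12\partial_\mu\ln P+\partial_\mu\Pi .$$

Thus $u$ is the Bohmian velocity, and each $b_\mu$ is a Hermitian matrix. Differentiating $\Pi\Psi=\Psi$ gives $(\partial_\mu\Pi)\Psi=(1-\Pi)\partial_\mu\Psi$, and hence

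$$\partial_\mu\Psi=(b_\mu+iu_\mu)\Psi.\tag{3}$$

For fields $B=(B_\mu)$ and $C=(C_\mu)$ of Hermitian matrices, put

$$Q[C]=-\tfrac12(\partial_\mu C_\mu+C_\mu C_\mu),\qquad Q'_B[C]=-\tfrac12\big(\partial_\mu C_\mu+\{B_\mu,C_\mu\}\big),$$

so that $Q[B+C]=Q[B]+Q'_B[C]-\frac12C_\mu C_\mu$. When $k=1$, $Q[b]$ is Bohm's quantum potential. If $\Psi$ has no zeros, Equation (3) gives

$$\int\Psi^\dagger Q'_b[C]\Psi\,dx=-\tfrac12\int\partial_\mu(\Psi^\dagger C_\mu\Psi)\,dx=0.\tag{4}$$

Therefore $b$ maximises $\int\Psi^\dagger Q[C]\Psi\,dx$ over $C$. This integral is an expectation value, so it can be replaced by an average over worlds without estimating any density.

Take $n$ worlds with positions $x_j$ and internal states $z_j\in\mathbb C^k$, and write

$$\langle M\rangle=\frac1n\sum_{j=1}^n z_j^\dagger M(x_j)z_j$$

for a matrix field $M$. Fix a length $\ell>0$ and an integer $s>d/2+3$. Let $\mathcal H$ be the real Sobolev space $H^s$ of Hermitian fields, with inner product and norm

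$$(B,C)=\int\operatorname{tr}\big[B_\mu(1-\ell^2\Delta)^sC_\mu\big]dx,\qquad\|C\|^2=(C,C).$$

For $0<\lambda\le1$, we define

$$U(\mathbf x,\mathbf z)=n\max_{C\in\mathcal H}F(C),\qquad F(C)=\langle Q[C]\rangle-\frac\lambda2\|C\|^2.\tag{5}$$

This potential is nonnegative, translation invariant, symmetric in the worlds, and independent of the phase of each $z_j$. From now on $B$ denotes the maximiser, which is characterised by

$$\langle Q'_B[C]\rangle=\lambda(B,C)\qquad\text{for all }C\in\mathcal H.\tag{6}$$

**Lemma 1.** *The maximiser exists, is unique and lies in $H^{s+1}$, and $U$ is twice continuously differentiable. Where all $|z_j|\le2$, the quantities $z_j^\dagger\nabla Q[B](x_j)z_j$ and $Q[B](x_j)z_j$ are bounded by $c\lambda^{-2}$. As functions of $(\mathbf x,\mathbf z)$ they have Lipschitz constant $c\lambda^{-3}$ in the maximum norm over worlds.*

*Proof.* Equation (6) reads $(\lambda+A)B=f$, where $(C,AC')=\frac12\langle\{C_\mu,C'_\mu\}\rangle$ and $(f,C)=-\frac12\langle\partial_\mu C_\mu\rangle$. The operator $A$ is nonnegative, so there is a unique solution.

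By Sobolev embedding, fields in $\mathcal H$ have Hölder continuous third derivatives. Hence $A$ and $f$, and with them $B$ and $U$, are twice continuously differentiable in $(\mathbf x,\mathbf z)$. Being averages, $A$ and $f$ are bounded and Lipschitz uniformly in $n$. Thus $\|B\|\le c/\lambda$.

For two configurations, $(\lambda+A)(B-\tilde B)=f-\tilde f-(A-\tilde A)\tilde B$, so $B$ has Lipschitz constant $c\lambda^{-2}$. The stated bounds follow because $Q$ is quadratic.

Finally, $(1-\ell^2\Delta)^sB$ is a finite combination of point masses and their first derivatives. It therefore lies in $H^{1-s}$, so $B\in H^{s+1}$. ∎

Since $F$ is stationary at $B$, we may differentiate $U$ with $B$ held fixed. The Hamiltonian $\frac12\sum_j|p_j|^2+n\langle V\rangle+U$ then gives

$$\ddot x_j=-z_j^\dagger\,\nabla(V+Q[B])(x_j)\,z_j,\qquad i\dot z_j=(V+Q[B])(x_j)\,z_j.\tag{7}$$

These equations preserve $|z_j|=1$. By Lemma 1 they have unique solutions for all time.

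### 3.2. Example

For $k=1$ the $z_j$ are irrelevant phases, and the model has the form of Equation (1). Let $G$ be the Green function of $(1-\ell^2\Delta)^s$, which decays exponentially on the scale $\ell$. Define the matrix $\mathsf G_{ij}=G(x_i-x_j)$ and the vectors $(\mathsf g_\mu)_i=\sum_j\partial_\mu G(x_i-x_j)$. Completing the square in Equation (5) and applying the Woodbury identity yields

$$U(\mathbf x)=\frac1{8n\lambda}\Big[-\sum_{i,j}\Delta G(x_i-x_j)-\mathsf g_\mu^{\top}(\mathsf G+n\lambda)^{-1}\mathsf g_\mu\Big].\tag{8}$$

This is the potential used in Section 6.

## 4. Do the Worlds Follow Bohmian Trajectories?

Let $\Psi$ be a smooth normalised solution of Equation (2), and suppose that $m=\min|\Psi|>0$ on $\mathbb T^d\times[0,T]$. Let $X_t$ be the flow of $u$, which carries the initial density $P_0$ to $P_t$.

We need to track how constants depend on $m$. The letter $K$ denotes a quantity of the form $c(1+m^{-p})$, which may increase from line to line. Here $p$ depends only on $s$. The factor $c$ depends on $T$, the box, $k$, $s$, $\ell$, and upper bounds for finitely many derivatives of $\Psi$ and $V$. The finitely many derivatives of $u$, $b$ and $\Pi$ used below are bounded by such a $K$, because each is a polynomial in $1/P$ and in derivatives of $\Psi$ and $\Psi^\dagger$.

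**Theorem 1.** *Start Equation (7) with $\dot x_j=u(x_j)$ and $z_j=\Psi(x_j)/|\Psi(x_j)|$. Let $\sigma$ be the $H^{1-s}$ norm of $n^{-1}\sum_j\delta_{x_j(0)}-P_0$. Then*

$$\frac1n\sum_j\sup_{t\le T}\big|x_j(t)-X_t(x_j(0))\big|^2\le e^K\big(\lambda+\sigma^2/\lambda\big).\tag{9}$$

*If $\lambda=n^{-1/2}$ and the initial positions are drawn independently from $P_0$, the expectation of the left side is at most $e^Kn^{-1/2}$. In that case, for $t\le T$ and any 1-Lipschitz function $f$,*

$$\mathbb E\,\Big|\frac1n\sum_jf(x_j(t))-\int fP_t\,dx\Big|\le e^Kn^{-1/4}.\tag{10}$$

The proof occupies the rest of this section.

### 4.1. Two Identities for the Quantum State

Write $q=Q[b]$, $h=V+q$ and $d_t=\partial_t+u\cdot\nabla$, and define

$$\mathcal DM=u\cdot\nabla M+i[h,M],\qquad(\mathcal LC)_\mu=\mathcal DC_\mu-C_\nu\partial_\nu u_\mu,\qquad g=\partial_tb+\mathcal Lb.$$

Both $\mathcal D$ and $\mathcal L$ preserve Hermiticity. Inserting Equation (3) twice into Equation (2) gives

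$$d_t\Psi=-\Lambda\Psi,\qquad\Lambda=ih-\tfrac i2|u|^2+\tfrac12\nabla\!\cdot u.\tag{11}$$

In particular, $(\partial_t+\mathcal D)\Pi=0$. Now introduce the matrices

$$Y_\mu=g_\mu+(\partial_\mu u_\nu+\partial_\nu u_\mu)b_\nu+\tfrac12\partial_\mu\nabla\!\cdot u+i(\partial_\mu h+d_tu_\mu),$$

$$\Gamma_\mu=-i[b_\mu,\Pi]+i\,\partial_\mu\Pi .$$

We claim that

$$Y_\mu\Pi=0,\qquad\Gamma_\mu\Pi=0.\tag{12}$$

For the first identity, put $W_\mu=b_\mu+iu_\mu$ and apply $\partial_\mu$ to Equation (11). With Equation (3) this gives

$$\big(d_tW_\mu+[\Lambda,W_\mu]+(\partial_\mu u_\nu)W_\nu+\partial_\mu\Lambda\big)\Psi=0.$$

The two terms $\pm iu_\nu\partial_\mu u_\nu$ cancel, and what remains in the bracket is $Y_\mu$. The second identity follows from $(\partial_\mu\Pi)\Psi=(1-\Pi)b_\mu\Psi=[b_\mu,\Pi]\Psi$.

### 4.2. The Modulated Energy

Abbreviate $Q=Q[B]$, and set

$$\eta_j=\dot x_j-u(x_j),\qquad D=B-b,\qquad R_\mu=D_\mu+i\eta_\mu.$$

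Inside $\langle\cdot\rangle$, the symbol $\eta$ means $\eta_j$ in the $j$th term, and $\eta_\mu$ is its $\mu$th component. We measure the error by $\mathcal E=\mathcal E_0+\mathcal E_1$, where

$$\mathcal E_0=\tfrac12\langle|\eta|^2\rangle+F(B)-F(b)=\tfrac12\langle R_\mu^\dagger R_\mu\rangle+\tfrac\lambda2\|D\|^2,\qquad\mathcal E_1=\langle1-\Pi\rangle.\tag{13}$$

The second form of $\mathcal E_0$ comes from expanding the quadratic functional $F$ about its maximum.

Two elementary formulas will be used. For any matrix field $M(x,t)$, Equation (7) gives

$$\frac d{dt}\langle M\rangle=\big\langle(\partial_t+\mathcal D)M+\eta\cdot\nabla M+i[Q-q,M]\big\rangle.\tag{14}$$

For Hermitian $M_\mu$ and $M'_\mu$,

$$\operatorname{Re}\big\langle R_\mu^\dagger(M_\mu+iM'_\mu)\big\rangle=\big\langle\tfrac12\{D_\mu,M_\mu\}+\tfrac i2[D_\mu,M'_\mu]+\eta_\mu M'_\mu\big\rangle.\tag{15}$$

*The derivative of $\mathcal E_0$.* From Equation (7),

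$$\frac d{dt}\tfrac12\langle|\eta|^2\rangle=-\big\langle\eta_\mu\big(\partial_\mu(V+Q)+d_tu_\mu+\eta_\nu\partial_\nu u_\mu\big)\big\rangle.$$

Apply Equation (14) to $F(b)$, and to $F(B)$ with $B$ held fixed. The terms $i[Q-q,\cdot\,]$ cancel in the difference, leaving

$$\dot{\mathcal E}_0=-\big\langle\eta_\mu(\partial_\mu h+d_tu_\mu)+(\partial_\mu u_\nu)\eta_\mu\eta_\nu\big\rangle+\big\langle\mathcal DQ-(\partial_t+\mathcal D)q\big\rangle+\lambda(b,\partial_tb).\tag{16}$$

The middle term contains derivatives of $B$, which we remove using Equation (6). For any field $C$, the product rule gives

$$\partial_\mu(\mathcal LC)_\mu=\mathcal D\,\partial_\mu C_\mu+i[\partial_\mu h,C_\mu]-C_\mu\partial_\mu\nabla\!\cdot u,$$

$$\{C_\mu,(\mathcal LC)_\mu\}=\mathcal D(C_\mu C_\mu)-(\partial_\mu u_\nu)\{C_\mu,C_\nu\}.$$

Hence $\mathcal DQ[C]=Q'_C[\mathcal LC]+S[C]$, where

$$S[C]=-\tfrac12(\partial_\mu u_\nu)\{C_\mu,C_\nu\}-\tfrac12C_\mu\partial_\mu\nabla\!\cdot u+\tfrac i2[\partial_\mu h,C_\mu].$$

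Taking $C=b$ and adding $\partial_tq=Q'_b[\partial_tb]$, we find

$$(\partial_t+\mathcal D)q=Q'_b[g]+S[b]=Q'_B[g]+\tfrac12\{D_\mu,g_\mu\}+S[b].$$

By Lemma 1, $\mathcal LB-g$ lies in $\mathcal H$. Taking $C=B$ and using Equation (6), the middle term of Equation (16) becomes

$$\lambda(B,\mathcal LB-g)+\big\langle S[B]-S[b]-\tfrac12\{D_\mu,g_\mu\}\big\rangle,$$

in which

$$S[B]-S[b]=S[D]-\tfrac12(\partial_\mu u_\nu+\partial_\nu u_\mu)\{D_\mu,b_\nu\}.$$

By Equation (15), the terms linear in $D$ and $\eta$ add up to $-\operatorname{Re}\langle R_\mu^\dagger Y_\mu\rangle$. Thus

$$\dot{\mathcal E}_0=-\operatorname{Re}\big\langle(\partial_\mu u_\nu)R_\mu^\dagger R_\nu+R_\mu^\dagger Y_\mu\big\rangle+\lambda(B,\mathcal LB-g)+\lambda(b,\partial_tb).\tag{17}$$

*The derivative of $\mathcal E_1$.* Equation (14) gives $\dot{\mathcal E}_1=-\langle\eta\cdot\nabla\Pi+i[Q-q,\Pi]\rangle$. For any field $C$,

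$$i\big[Q[C],\Pi\big]=Q'_C\big[i[C,\Pi]\big]+\tfrac i2[C_\mu,\partial_\mu\Pi].$$

Subtracting the case $C=b$ from the case $C=B$ yields

$$i[Q-q,\Pi]=Q'_B\big[i[D,\Pi]\big]-\tfrac12\{D_\mu,i[b_\mu,\Pi]\}+\tfrac i2[D_\mu,\partial_\mu\Pi].$$

Equations (6) and (15) now give

$$\dot{\mathcal E}_1=-\operatorname{Re}\langle R_\mu^\dagger\Gamma_\mu\rangle-\lambda\big(B,i[D,\Pi]\big).\tag{18}$$

### 4.3. Closing the Estimate

By Equation (12), $Y_\mu+\Gamma_\mu=(Y_\mu+\Gamma_\mu)(1-\Pi)$. The Cauchy–Schwarz inequality therefore bounds the averages in Equations (17) and (18) by $K\mathcal E_0+K\sqrt{\mathcal E_0\mathcal E_1}$.

Next, $|(B,\mathcal LB)|\le K\|B\|^2$. To see this, write the inner product as a positive combination of $L^2$ products of derivatives $\partial^\alpha$ with $|\alpha|\le s$. The only terms that can contain $s+1$ derivatives of $B$ are

$$\int\operatorname{tr}\big[\partial^\alpha B_\mu\;u\cdot\nabla\partial^\alpha B_\mu\big]dx=-\tfrac12\int(\nabla\!\cdot u)\operatorname{tr}\big[\partial^\alpha B_\mu\,\partial^\alpha B_\mu\big]dx,$$

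and the rest are bounded directly. Since $\lambda\|D\|^2\le2\mathcal E_0$ and $\|b\|+\|g\|+\|\partial_tb\|\le K$, every term carrying a factor $\lambda$ is at most $K(\mathcal E_0+\lambda)$. Altogether,

$$\dot{\mathcal E}\le K(\mathcal E+\lambda).\tag{19}$$

At $t=0$ we have $\eta=0$ and $\mathcal E_1=0$. Moreover, $\langle Q'_b[D]\rangle$ is then the empirical mean of the function $\operatorname{tr}(\Pi Q'_b[D])$. This function has $H^{s-1}$ norm at most $K\|D\|$, and by Equation (4) its mean under $P_0$ is zero. Hence

$$\mathcal E(0)=F(b+D)-F(b)\le K(\sigma+\lambda)\|D\|-\tfrac\lambda2\|D\|^2\le K(\lambda+\sigma^2/\lambda).$$

Gronwall's inequality gives $\mathcal E(t)\le e^K(\lambda+\sigma^2/\lambda)$ for $t\le T$.

The distance $e_j=|x_j(t)-X_t(x_j(0))|$ obeys $\dot e_j\le|\eta_j|+Ke_j$, so $\sup_te_j^2\le e^K\int_0^T|\eta_j|^2dt$. Averaging over $j$ proves Equation (9).

For independent sampling, each Fourier coefficient of the empirical measure has variance at most $c/n$. As $2(s-1)>d$, this gives $\mathbb E\sigma^2\le c/n$. The points $X_t(x_j(0))$ are independent samples from $P_t$, and Equation (10) follows. ∎

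## 5. Nodes in the Many Interacting Worlds Approach

### 5.1. General Considerations

When there are nodes, the preparation of the worlds matters. Two packets with disjoint supports have the same density and Bohmian velocities whatever their relative phase, yet that phase governs their later interference. This is Wallstrom's observation [19]. No force law can therefore be right for all states if the worlds are given only Born-distributed positions and Bohmian velocities.

Internal states can hold the missing information. They also let us avoid zeros of the density, since $k$ complex components vanish together only when $2k$ real conditions hold.

**Lemma 2.** *Let $2(k-1)>d+1$, and let finitely many smooth scalar potentials be given. There is a smooth normalised $\Phi_0:\mathbb T^d\to\mathbb C^{k-1}$ whose evolution $\Phi$ under each of them has no zero on $\mathbb T^d\times[0,T]$.*

*Proof.* For each potential and each point $(x,t)$, some smooth scalar solution is nonzero there: evolve a constant backwards from time $t$. By compactness there is a finite list of initial data whose evolutions $f=(f_1,\dots,f_M)$ have no common zero, for any of the potentials.

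Let $A$ range over complex $(k-1)\times M$ matrices. For each potential, the map $(A,x,t)\mapsto Af(x,t)$ has surjective derivative in $A$. Its zero set is thus a manifold with boundary, of real dimension

$$2(k-1)M+d+1-2(k-1)<2(k-1)M.$$

The projection of this manifold onto the space of matrices has measure zero. Choose $A$ outside these projections, and normalise $\Phi=Af$. ∎

For any smooth normalised scalar solution $\psi$, whatever its nodes, and $0<\delta<1$, the function

$$\Psi^\delta=\big(\sqrt{1-\delta^2}\,\psi,\ \delta\,\Phi\big)\tag{20}$$

is then a normalised solution of Equation (2) with no zeros.

### 5.2. A Potential That Depends on Positions Alone

Equation (1) has no room for internal states, so we realise them as vibrations of small clusters of ordinary worlds. Fix an odd integer $r$ with $d(r-2)>3$. The choice $r=7$ always works, and $r=3$ suffices for $d\ge4$. Then $k=d(r-1)/2$ satisfies the hypothesis of Lemma 2.

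Divide $N=rn$ worlds into $n$ clusters, with positions $y_{jl}$, $l=1,\dots,r$, and centres $x_j$. The displacements within a cluster sum to zero, so they form a real space of dimension $2k$. Fix a real-linear bijection $J$ from $\mathbb C^k$ onto this space, with $\sum_l|(J\zeta)_l|^2=r|\zeta|^2$. Define $\zeta_j$ by

$$y_{jl}=x_j+\sqrt\varepsilon\,(J\zeta_j)_l,\qquad\varepsilon=e^{-n^2}.$$

Using Equation (5) with $\lambda=n^{-1/2}$, set

$$U_N(\mathbf y)=r\,U(\mathbf x,\boldsymbol\zeta)+\frac1{2\varepsilon^2}\sum_{j,l}|y_{jl}-x_j|^2.\tag{21}$$

Centres in a periodic box are defined only for clusters much smaller than the box. We therefore multiply Equation (21) by a smooth cutoff in the separations within each cluster, acting at a fixed fraction of the box size. For large $N$ the solutions below never reach it.

This $U_N$ is a nonnegative, translation invariant function of positions. It does not depend on $V$, $\psi$ or $T$.

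**Theorem 2.** *Let $\psi$ be any smooth normalised solution of the scalar Schrödinger equation on $\mathbb T^d\times[0,T]$, with smooth real potential $V(x,t)$, and let $X_t$ be its Bohmian flow. There are random initial data for the system defined by Equations (1) and (21) such that*

$$\lim_{N\to\infty}\mathbb E\,\frac1N\sum_{j,l}\sup_{t\le T}\big|y_{jl}(t)-X_t(x_j(0))\big|=0,\tag{22}$$

*and, for large $N$, uniformly over $t\le T$ and 1-Lipschitz functions $f$,*

$$\mathbb E\,\Big|\frac1N\sum_{j,l}f(y_{jl}(t))-\int f|\psi_t|^2dx\Big|\le c\,(\ln N)^{-1/p}.\tag{23}$$

*Here $p$ is the exponent in Theorem 1, and an undefined Bohmian trajectory counts as being at maximal distance. For a given $\psi_0$, the same initial data can be used for any prescribed finite set of potentials.*

*Proof.* Take $\Psi^\delta$ from Equation (20) with $\delta=(\ln n)^{-1/(2p)}$, and let $u^\delta$ and $X^\delta_t$ be its velocity field and flow. Draw the centres independently from $|\Psi^\delta_0|^2$, and at $t=0$ set

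$$\dot x_j=u^\delta(x_j),\qquad\zeta_j=\Psi^\delta(x_j)/|\Psi^\delta(x_j)|,\qquad\dot\zeta_j=-i\zeta_j/\varepsilon.\tag{24}$$

These data involve only $\psi_0$ and $\Phi_0$, so the last assertion will follow from Lemma 2.

Appendix A shows that, for large $n$, each $y_{jl}$ stays within $e^{-n}$ of the $j$th world of Equation (7), started with $z_j=\zeta_j(0)$. We apply Theorem 1 to that solution. The derivatives of $\Psi^\delta$ are bounded uniformly in $\delta$, and $m\ge\delta\min|\Phi|$. Hence $K\le c\sqrt{\ln n}$, and

$$\mathbb E\,\frac1N\sum_{j,l}\sup_{t\le T}\big|y_{jl}(t)-X^\delta_t(x_j(0))\big|^2\le N^{-1/2+o(1)}.\tag{25}$$

The densities $|\Psi_t^\delta|^2$ and $|\psi_t|^2$ differ by at most $2\delta^2$ in $L^1$. Together with Equation (10), this proves Equation (23).

It remains to compare $X^\delta$ with $X$. Almost every Bohmian trajectory avoids the nodes [20], and the argument is short. Write $P=|\psi|^2$. The trajectories that still exist at time $t$ have density at most $P_t$. The expected total variation of $\ln P$ along a trajectory is therefore at most

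$$\int_0^T\!\!\int_{P>0}\big(|\partial_tP|+|u||\nabla P|\big)dx\,dt\le\int_0^T\!\!\int\big(|\partial_tP|+2|\nabla\psi|^2\big)dx\,dt<\infty.$$

So for $P_0$-almost every $x$, the trajectory exists on $[0,T]$ and stays in a compact set on which $\psi\ne0$.

Near such a set, $u^\delta\to u$ together with its first derivatives. Hence $\sup_t|X^\delta_t(x)-X_t(x)|\to0$ for these $x$. Distances in the box are bounded, and $|\Psi_0^\delta|^2\le P_0+\delta^2|\Phi_0|^2$. Dominated convergence and Equation (25) now give Equation (22). ∎

### 5.3. Examples

*Stationary nodes.* Let $\psi_0$ be any real eigenfunction for a time-independent potential, in any dimension. We may take $\Phi_0$ to be the positive ground state times a fixed unit vector. Then $u^\delta=0$, and Equation (25) says that the worlds stay where they started, with root-mean-square error $N^{-1/4+o(1)}$ over any fixed time. None is held in place. The density from which they are drawn is $O(\delta^2)$ on the nodal set.

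*Dynamical nodes.* Theorem 2 assumes nothing about the zero set of $\psi$. It covers the momentary nodes of a one-dimensional superposition, and the motion, creation and annihilation of vortices in higher dimensions.

*The oscillator and other problems on $\mathbb R^d$.* Let $V$ and $\psi$ be smooth, with $\psi$ continuous in time in $H^1(\mathbb R^d)$. Choose a cutoff $\chi$ that equals 1 for $|x|\le L/8$, vanishes for $|x|\ge L/4$, and varies on the scale $L$. In a box of side $L$, take a smooth periodic potential equal to $V$ on the support of $\chi$. Then $\chi\psi$ solves the periodic equation up to a source of $L^2$ norm $O(1/L)$. By Duhamel's formula, the periodic solution starting from $\chi\psi_0$ approaches $\psi$ in $L^2$, uniformly on $[0,T]$. Taking $L$ large and then $N$ large reproduces the statistics of $\psi$ to any accuracy.

## 6. Does Nonlocality Need Nodes?

Position measurements can violate the CHSH inequality [21] maximally [22]. Reference [2] took nodes to be unavoidable in a Bell experiment. We now give one in which the wavefunction never vanishes, so that the simple potential of Equation (8) suffices.

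Alice and Bob each hold a particle on a ring of circumference $2\pi$, with coordinates $x$ and $y$. The rings may be arbitrarily far apart. Their settings are $\alpha\in\{0,\pi/4\}$ and $\beta\in\{\pm\pi/8\}$, and each setting affects only the local potential. At time $T$ they record

$$O_A=\operatorname{sgn}\cos2(x-\alpha),\qquad O_B=\operatorname{sgn}\cos2(y-\beta).$$

Let $E_n(\alpha,\beta)$ be the average of $O_AO_B$ over the $n$ worlds, and put

$$\mathcal S_n=E_n(0,\tfrac\pi8)+E_n(0,-\tfrac\pi8)+E_n(\tfrac\pi4,\tfrac\pi8)-E_n(\tfrac\pi4,-\tfrac\pi8).$$

**Theorem 3.** *For every $\mathcal S<2\sqrt2$ there are an initial state, a time $T$ and smooth local potentials with the following properties. The wavefunction has no node on $[0,T]$ for any of the four pairs of settings. Let the worlds be sampled once, as in Theorem 1, and evolved for each pair under the potential (8) with $\lambda=n^{-1/2}$. Then $\mathcal S_n>\mathcal S$ with probability tending to 1. The dependence of either party's outcome frequencies on the other's setting tends to zero in probability.*

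*Proof.* We first construct the potentials. Let $\varrho$ be a smooth, positive, even probability density on the ring with period $\pi/2$. For $0\le\tau\le1$ set $\varrho_\tau=(1-\tau)/(2\pi)+\tau\varrho$. Define $\theta_\tau(x)$ by inverting

$$x=c_\tau\int_0^\theta\sqrt{\varrho_\tau(\theta')}\,d\theta',$$

where $c_\tau$ is chosen so that $\theta_\tau(2\pi)=2\pi$. This map is odd and commutes with translation by $\pi/2$, so it fixes every multiple of $\pi/4$. Put

$$a_\tau=\sqrt{\varrho_\tau(\theta_\tau)\,\theta_\tau'},\qquad\phi^\pm_\tau=a_\tau e^{\pm i\theta_\tau},\qquad v_\tau=\frac{a_\tau''}{2a_\tau}-\frac{\theta_\tau'^2}2 .$$

Since $a_\tau^2\theta_\tau'=c_\tau^{-2}$ is constant in $x$, both $\phi_\tau^\pm$ are annihilated by $H_\tau=-\frac12\partial_x^2+v_\tau$. They span its kernel, and $\phi_0^\pm=e^{\pm ix}/\sqrt{2\pi}$.

Next we switch the potential on slowly, with $\tau=t/T$, and use the standard adiabatic argument [23]. The functions $a_\tau\cos\theta_\tau$ and $a_\tau\sin\theta_\tau$ are real, have opposite parity, and have squared norm $1/2$ for all $\tau$. Hence $\partial_\tau\phi_\tau^\pm$ is orthogonal to the kernel. As the kernel has constant dimension, $H_\tau\xi_\tau^\pm=\partial_\tau\phi_\tau^\pm$ has a solution that is smooth in $(x,\tau)$. It satisfies

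$$(i\partial_t-H_\tau)\big(\phi^\pm_\tau+iT^{-1}\xi^\pm_\tau\big)=-T^{-2}\partial_\tau\xi^\pm_\tau .$$

The energy of any normalised solution changes by at most $\max|\partial_\tau v_\tau|$, so the propagator is bounded on $H^1$ uniformly in $T$. By Duhamel's formula, the solution starting from $\phi_0^\pm$ equals $\phi^\pm_{t/T}+O(1/T)$ in $H^1$, and hence uniformly in $x$ and $t$.

Now take $0<\kappa<1$ and

$$\psi_0=\frac{e^{i(x-y)}+\kappa e^{-i(x-y)}}{2\pi\sqrt{1+\kappa^2}},\qquad V=v_{t/T}(x-\alpha)+v_{t/T}(y-\beta).$$

Write $\theta_A=\theta_\tau(x-\alpha)$, $\theta_B=\theta_\tau(y-\beta)$ and $\vartheta=\theta_A-\theta_B+\alpha-\beta$. Then, uniformly,

$$\psi_t=a_\tau(x-\alpha)\,a_\tau(y-\beta)\,\frac{e^{i\vartheta}+\kappa e^{-i\vartheta}}{\sqrt{1+\kappa^2}}+O(1/T).\tag{26}$$

The leading term has modulus at least $(1-\kappa)\min a_\tau^2/\sqrt2$. For large $T$ there are therefore no nodes.

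At $t=T$ the leading term gives $(\theta_A,\theta_B)$ the density

$$\varrho(\theta_A)\varrho(\theta_B)\Big[1+\frac{2\kappa}{1+\kappa^2}\cos2\vartheta\Big].$$

Also $O_A=\operatorname{sgn}\cos2\theta_A$ and $O_B=\operatorname{sgn}\cos2\theta_B$, because $\theta_1$ fixes the multiples of $\pi/4$. By the symmetries of $\varrho$, the quantum correlation is

$$E(\alpha,\beta)=\frac{2\kappa\gamma^2}{1+\kappa^2}\cos2(\alpha-\beta)+O(1/T),\qquad\gamma=\int\varrho(\theta)\,|\cos2\theta|\,d\theta.\tag{27}$$

Choose $\kappa$ near 1, then $\varrho$ concentrated near the multiples of $\pi/2$ so that $\gamma$ is near 1, and then $T$ large. The quantum CHSH value then exceeds $\mathcal S$.

Theorem 1 applies to all four evolutions, with the same initial worlds. The outcomes are bounded functions that are continuous off a null set, so their frequencies converge in probability to the quantum probabilities. These have marginals independent of the remote setting. ∎

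This also locates the nonlocality. If neither outcome in a given world depends on the remote setting, that world contributes at most 2 to the CHSH combination. Any other world contributes at most 4. The fraction of worlds in which a remote setting changes an outcome is therefore at least $(\mathcal S_n-2)/2$, which can be made arbitrarily close to $\sqrt2-1$. These worlds are nonlocal in the sense of Bell's 1964 paper [24], as Reference [2] anticipated.

## 7. Conclusions

A variational interworld potential gives finite-world dynamics that converges to Bohmian dynamics for nodeless states. The root-mean-square error is $O(n^{-1/4})$ in every dimension (Section 4). Grouping the worlds into clusters extends convergence to all smooth states, within the original form of the MIW Hamiltonian (Section 5). Bell nonlocality follows, and already occurs without nodes or clusters (Section 6).

These results concern the potentials constructed here. They do not decide whether the toy potential of Reference [1], or the higher-order potentials of Reference [2], converge. They assume smooth classical potentials and a fixed finite time, so they do not answer the objection that repeated branching eventually leaves too few worlds in each branch [25].

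The treatment of nodes has further costs. The proven rate in Equation (23) is only logarithmic. The clusters require labelled worlds and extremely stiff bonds, and the individual velocities oscillate rapidly even though the positions converge. Equation (7) needs neither labels nor stiff bonds, but it has internal states. Whether a fully symmetric potential of positions alone can handle arbitrary nodes, and do so at an algebraic rate, remains open.

**Abbreviations.** MIW: Many Interacting Worlds. CHSH: Clauser, Horne, Shimony and Holt.

## Appendix A. Cluster Dynamics

We compare the cluster system, started from Equation (24), with the solution $(x_j^0,z_j)$ of Equation (7) having the same initial centres and centre velocities, and $z_j(0)=\zeta_j(0)$. The mechanism is the one that reduces the Klein–Gordon equation to the Schrödinger equation. A scalar $V$ in the equation for $z_j$ changes only its phase, so we omit it there.

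The kinetic energy of cluster $j$ is $\frac r2(|\dot x_j|^2+\varepsilon|\dot\zeta_j|^2)$, and its bond energy is $r|\zeta_j|^2/(2\varepsilon)$. Put $\zeta_j=e^{-it/\varepsilon}w_j$, so that $w_j(0)=z_j(0)$ and $\dot w_j(0)=0$. While all $|w_j|\le2$, Newton's equations read

$$\ddot x_j=-\nabla V(x_j)-w_j^\dagger\nabla Q[B](x_j)w_j+O(\varepsilon),$$

$$\varepsilon\ddot w_j-2i\dot w_j=-2f_j,\qquad f_j=Q[B](x_j)w_j+O(\varepsilon),$$

with $B$ computed from $(\mathbf x,\mathbf w)$. The remainders come from expanding $V$ about $x_j$. They are $O(\varepsilon)$ uniformly in $n$, because the displacements in a cluster sum to zero.

The second equation integrates to

$$w_j(t)=w_j(0)-i\int_0^t\big(1-e^{2i(t-t')/\varepsilon}\big)f_j(t')\,dt'.$$

On the other hand $z_j(t)=z_j(0)-i\int_0^tf_j^0\,dt'$, where $f_j^0$ is $Q[B](x_j^0)z_j$ evaluated on the comparison solution. Thus

$$|w_j-z_j|\le2\int_0^t|f_j-f_j^0|\,dt'+\Big|\int_0^te^{-2it'/\varepsilon}f_j^0\,dt'\Big|.$$

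The initial centre speeds are at most $c/\delta\le cn$. With $\lambda=n^{-1/2}$, Lemma 1 then bounds $|f_j^0|$, $|\dot z_j|$ and $|\dot x_j^0|$ by $cn$, and hence $|\dot f_j^0|$ by $cn^{5/2}$. Integration by parts bounds the last integral by $c\varepsilon n^{5/2}$.

Let $\omega(t)=\max_j\big(|x_j-x_j^0|+|\dot x_j-\dot x_j^0|+|w_j-z_j|\big)$. As long as $\omega\le1$, the Lipschitz bound of Lemma 1 gives

$$\omega(t)\le c\,\varepsilon n^{5/2}+c\,n^{3/2}\int_0^t\omega(t')\,dt'.$$

Therefore $\omega\le c\,n^{5/2}\exp(cn^{3/2}-n^2)$. For large $n$ this is less than 1, so the estimate holds on all of $[0,T]$. Since $|y_{jl}-x_j|\le2\sqrt{r\varepsilon}$, we obtain $|y_{jl}-x_j^0|\le e^{-n}$ for large $n$, for every choice of initial centres. ∎
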